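# Stability and Decay of Dromions on an Uneven Bottom: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Davey–Stewartson 1 equations with the damping or amplification term produced by an uneven bottom. The perturbed problem is globally well posed for square-integrable data of any size. If the perturbation is integrable in time, every solution is Lyapunov stable, and under dromion boundary conditions it converges locally to an exact dromion, possibly zero. A weakly damped dromion running along a step follows an explicit decay law, with an error bound valid for all times. For a dromion crossing a step we determine the decay ratio, which differs from the plane-wave prediction already at first order. We also prove long-time stability after the crossing.

## 1. Introduction

In one spatial dimension, the response of a soliton to damping or to an inhomogeneous medium is a well-developed subject. Much less is known in two dimensions. There the basic exponentially localized structure is the dromion [1, 2] of the Davey–Stewartson 1 (DS1) equations

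$$iA_t+A_{xx}+A_{yy}+(U+V)A=-iJA,\qquad U_y=(|A|^2)_x,\quad V_x=(|A|^2)_y, \tag{1.1}$$

with $J=0$. A real function $J\neq0$ models an uneven bottom.

Yajima and Nishinari [3] simulated (1.1) for a step, $J=\alpha\,\mathrm{sech}^2(\mu_1x+\mu_2y)$. They observed that a dromion decays exponentially while it runs along the step, and that it survives a crossing. For $\mu_1=\mu_2=\mu$ and velocity $(v,v)$, a plane-wave argument gave them $\ln D\sim-\alpha/(\mu v)$, where $D$ is the ratio of the final to the initial height.

For $J=0$, inverse scattering reduces (1.1) to a linear Schrödinger equation. This is due to Nizhnik and Pochinaiko [4, 5] and to Fokas and Santini [2], who also found that dromions dominate at large times. Fokas and Sung [6] proved global existence for Schwartz data; see [7] for a survey. Stability under changes of the initial data was studied numerically in [8].

For $J\ne0$, the closest analytical work known to us is that of Kiselev [9]. For a small *constant* $J$ he constructed a formal asymptotic solution on times of order $1/|J|$, in which the dromion parameter evolves as $\gamma_0^{\exp(-2Jt)}$. He did not estimate its distance from a true solution.

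Our purpose is to prove statements about true solutions with variable $J$:

- Global well-posedness in $L^2$ holds for data and perturbations of any size. Stability is uniform in time when $J$ is integrable in time (Theorem 1).
- In that case, under dromion boundary conditions, every solution relaxes to an exact dromion, whose parameters we compute (Theorem 2).
- Along a weakly damping step, the adiabatic decay law holds with error $O(\alpha)$ for all $t\ge0$ (Theorem 3).
- Across a weak step, the law of [3] must be multiplied by $\sqrt\gamma\ln\gamma/(\gamma-1)$. Across a wide step a nonlinear law holds (Theorem 4).
- After crossing a weakly damping step, the dromion is stable for all times in one direction of travel, and for times of order $\alpha^{-3}$ in the other (Theorem 5).

We claim no novelty for the scattering map, its Hilbert–Schmidt setting, or the linearization at $J=0$ [2, 4, 5]. We reprove them with the quantitative bounds that the perturbed problem needs. The use of a nonlinear Plancherel theorem to work in $L^2$ follows Nachman, Regev and Tataru [10], who treated DS2.

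Section 2 transforms the model equations, §3 treats the dromion, and §4 contains concluding remarks.

## 2. Model Equations

We put $A=\sqrt2\,q$ and prescribe the mean flows at $-\infty$, as in [3]:

$$\begin{gathered}iq_t+\Delta q+(U+V)q=-iJq,\\ U=U_0(x,t)+2\partial_x\!\int_{-\infty}^y\!|q|^2dy',\qquad V=V_0(y,t)+2\partial_y\!\int_{-\infty}^x\!|q|^2dx'.\end{gathered}\tag{2.1}$$

The functions $U_0,V_0,J$ are real and continuous in $t$ with values in $C_b^2$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle f,g\rangle=\int\bar fg$.

The nonlinearity is continuous from $H^2$ to $L^2$, because $H^1\subset L^\infty_xL^2_y\cap L^\infty_yL^2_x$. A *strong solution* is a solution in $C_tH^2\cap C^1_tL^2$. An *$L^2$ solution* is a limit of strong solutions in $L^2$, locally uniformly in time.

We call a map *regular* if it is $C^\infty$ over the reals and if it and each of its derivatives are bounded on bounded sets. A measurable set $\Omega\subset\mathbb R^2$ is a *lower set* if $(x,y)\in\Omega$ implies $(-\infty,x]\times(-\infty,y]\subset\Omega$.

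Identify $S\in L^2(\mathbb R^2)$ with the Hilbert–Schmidt operator having kernel $S$. Let $P_a$ be multiplication by $1_{(-\infty,a)}$, and let $K(X)=X^*(1+XX^*)^{-1}$. Define

$$\mathcal F(S)(x,y)=S(x,y)-S(x,\cdot)\,K(P_xSP_y)\,S(\cdot,y), \tag{2.2}$$

where $S(x,\cdot)$ is a row and $S(\cdot,y)$ is a column. Put $\rho_1(x)=\|S(x,\cdot)\|$ and $\rho_2(y)=\|S(\cdot,y)\|$. Since $\|K\|_{\rm op}\le\frac12$,

$$|\mathcal F(S)-S|\le\tfrac12\rho_1(x)\rho_2(y). \tag{2.3}$$

**Lemma 1.**

(a) *$\mathcal F:L^2\to L^2$ is regular and odd, and $\mathcal F'(0)=1$. It commutes with translations, complex conjugation, the exchange $x\leftrightarrow y$, and multiplication by $e^{i(a(x)+b(y))}$ for real $a,b$. For lower sets, $1_\Omega\mathcal F(S)=1_\Omega\mathcal F(1_\Omega S)$.*

(b) *$\|\mathcal F(S)\|^2=\ln\det(1+SS^*)\ge\ln(1+\|S\|^2)$.*

(c) *$\mathcal F$ is a bijection with a regular inverse $\mathcal G$. For lower sets, $\|1_\Omega\mathcal G'(q)h\|\le C\|1_\Omega h\|$, where $C$ depends only on a bound for $\|q\|$.*

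(d) *The maps $\mathcal F$, $\mathcal G$ and $(q,h)\mapsto\mathcal G'(q)h$ are regular on $H^2$. Each such map $\mathcal T$ satisfies $\|\mathcal Tf\|_{H^2}\le C\|f\|_{H^2}$, where $C$ depends only on a bound for $\|f\|$.*

(e) *If $S\in H^2$ and $q=\mathcal F(S)$, then $\mathcal F'(S)[i(\Delta+U_0+V_0)S]=i(\Delta+U+V)q$.*

*Proof.* (a) The map $S\mapsto(P_xSP_y)_{x,y}$ is bounded and linear from $L^2$ to the bounded continuous functions of $(x,y)$ with Hilbert–Schmidt values. On that space $K$ is regular, because $\|(1+XX^*)^{-1}\|_{\rm op}\le1$. The last term of (2.2) is a bounded trilinear function of its three factors, so $\mathcal F$ is regular. The other properties are read off from (2.2), which uses $S$ only on $(-\infty,x]\times(-\infty,y]$.

(b) By density we may take $S=f(x)g(y)$, where $f$ is a row and $g$ a column of finitely many functions in $C_c^\infty$. Put

$$M=\int_{-\infty}^xf^*f,\quad B=\int_{-\infty}^ygg^*,\quad G=(1+BM)^{-1},\quad Z=GB=Z^*.$$

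Then (2.2) becomes $q=fg-fB(1+MB)^{-1}Mg=fGg$, a Gram-type formula as in [11]. We have $\partial_x\ln\det(1+BM)=fZf^*$ and $Z_y=Ggg^*G^*$. Therefore

$$w:=fZf^*=\int_{-\infty}^y|q|^2dy'.$$

Letting $y\to\infty$ and integrating in $x$ gives the identity. The inequality follows by expanding the determinant in singular values.

(c) We have

$$K'(X)h=(1+X^*X)^{-1}h^*(1+XX^*)^{-1}-K(X)hK(X). \tag{2.4}$$

Differentiating the three factors in (2.2) therefore gives

$$|\mathcal F'(S)h-h|(x,y)\le\tfrac12\rho_2(y)\|P_yh(x,\cdot)\|+\tfrac12\rho_1(x)\|P_xh(\cdot,y)\|+\tfrac54\rho_1(x)\rho_2(y)\|P_xhP_y\|.$$

Introduce the weight $\omega=1_\Omega\exp\big(-9\int_{-\infty}^x\rho_1^2-9\int_{-\infty}^y\rho_2^2\big)$. It satisfies $\int_{y'}^\infty\rho_2(y)^2\omega(x,y)\,dy\le\omega(x,y')/9$, and likewise in $x$. By Fubini's theorem,

$$\|\mathcal F'(S)h-h\|_{L^2(\omega)}\le\big(\tfrac16+\tfrac16+\tfrac5{36}\big)\|h\|_{L^2(\omega)}\le\tfrac12\|h\|_{L^2(\omega)}.$$

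Taking $\Omega=\mathbb R^2$ shows that $\mathcal F'(S)$ is invertible. For every lower set we get

$$\|1_\Omega h\|\le2e^{9\|S\|^2}\|1_\Omega\mathcal F'(S)h\|. \tag{2.5}$$

We now use Hadamard's continuation argument. Given $q$, solve $dS/d\theta=\mathcal F'(S)^{-1}q$ with $S(0)=0$. Then $\mathcal F(S(\theta))=\theta q$, so (b) bounds $S(\theta)$ and the solution reaches $\theta=1$. The map $\mathcal G(q)=S(1)$ is a smooth right inverse.

The set where $\mathcal G\mathcal F(S)=S$ is closed and contains $0$. It is open because $\mathcal F$ is locally injective, so it is all of $L^2$. The remaining claims follow from $\mathcal G'(q)=\mathcal F'(\mathcal Gq)^{-1}$, (b) and (2.5).

(d) Each map $\mathcal T$ is regular on $L^2$ or $L^2\times L^2$, vanishes at $0$, and commutes with translations. Differentiating twice along translations gives

$$\partial_x^2\mathcal T(f)=\mathcal T'(f)f_{xx}+\mathcal T''(f)[f_x,f_x],$$

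and similarly in $y$. This proves regularity on $H^2$. The bound follows from $\|f_x\|^2\le\|f\|\|f_{xx}\|$.

(e) The phase symmetry in (a) gives $\mathcal F'(S)[i(U_0+V_0)S]=i(U_0+V_0)q$. For the Laplacian, density in $H^2$ allows us to take $S=fg$ again.

Put $q_1=f_xGg$, $q_2=f_{xx}Gg$ and $w_1=f_xZf^*$. From $G_x=-Zf^*fG$ we obtain

$$q_x=q_1-wq,\qquad (q_1)_x=q_2-w_1q,\qquad w_x=w_1+\bar w_1-w^2.$$

Hence $q_{xx}+2w_xq=q_2-wq_1+\bar w_1q$. The variation $\delta f=if_{xx}$ gives $\delta M=i(f^*f_x-f_x^*f)$, so

$$\mathcal F'(S)[iS_{xx}]=iq_2-fZ(\delta M)Gg=i(q_2-wq_1+\bar w_1q)=i(q_{xx}+2w_xq).$$

Exchanging $x$ and $y$ gives the other half. ∎

By Lemma 1, $q$ is a strong solution exactly when $S=\mathcal G(q)$ lies in $C_tH^2\cap C^1_tL^2$ and solves

$$S_t=i(\Delta+U_0+V_0)S-N_J(S),\qquad N_J(S)=\mathcal G'(q)[Jq]. \tag{2.6}$$

Unlike the nonlinearity of (2.1), $N_J$ loses no derivatives. It is linear in $J$, and it is regular and odd in $S$, with $N_J'(0)=J$. On bounded sets of $L^2$,

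$$\|N_J'(S)\|_{\rm op}\le C\|J\|_\infty,\qquad\|N_J'(S)-J\|_{\rm op}\le C\|J\|_\infty\|S\|^2. \tag{2.7}$$

The same bounds hold in $H^2$, with $\|J\|_{C^2}$ in place of $\|J\|_\infty$.

**Theorem 1.** *For every $q(t_0)\in L^2$, equation (2.1) has a unique global $L^2$ solution. It is strong if $q(t_0)\in H^2$, and it satisfies*

$$\frac d{dt}\|q\|^2=-2\int J|q|^2. \tag{2.8}$$

*Let $q,\tilde q$ be solutions with the same $U_0,V_0$ and with perturbations $J,\tilde J\in L^1([t_0,\infty);L^\infty)$. Then*

$$\sup_{t\ge t_0}\|q(t)-\tilde q(t)\|\le C\Big(\|q(t_0)-\tilde q(t_0)\|+\int_{t_0}^\infty\|J-\tilde J\|_\infty dt\Big). \tag{2.9}$$

*The constant depends only on bounds for the $L^2$ norms of the data and the $L^1L^\infty$ norms of $J,\tilde J$.*

*Proof.* The linear propagator of (2.6) is unitary on $L^2$ and bounded on $H^2$ over finite times. Contraction gives a unique local strong solution. It satisfies (2.8) because $U+V$ is real.

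Thus $\|q\|$, and by Lemma 1(b) also $\|S\|$, is bounded in terms of $\|q(t_0)\|$ and $\int\|J\|_\infty dt$. Lemma 1(d) then gives $\|N_J(S)\|_{H^2}\le C\|J\|_{C^2}\|S\|_{H^2}$, and Gronwall's inequality excludes blow-up.

For two solutions, unitarity and (2.7) give

$$\|S-\tilde S\|(t)\le\|S-\tilde S\|(t_0)+C\int_{t_0}^t\big(\|J\|_\infty\|S-\tilde S\|+\|J-\tilde J\|_\infty\big)ds.$$

Gronwall's inequality and the Lipschitz bounds for $\mathcal F$ and $\mathcal G$ yield (2.9). On finite intervals, the same estimate extends the flow uniquely to $L^2$. The relations (2.8), (2.9) and the Duhamel form of (2.6) pass to the limit. ∎

The constant in (2.9) does not depend on $U_0,V_0$, so the estimate also covers colliding dromions.

## 3. Results of Analyses

### 3.1 Localized structures and relaxation to them

From now on the boundary data are those of one dromion with velocity $\mathbf v=(v_1,v_2)$:

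$$U_0=2k_1^2\,\mathrm{sech}^2k_1(x-v_1t),\qquad V_0=2k_2^2\,\mathrm{sech}^2k_2(y-v_2t),\qquad k_j>0.$$

We pass to the moving frame by a Galilean transformation and remove the phase $e^{i(k_1^2+k_2^2)t}$. Equation (2.6) becomes

$$S_t=-i\mathcal HS-N_J(S),\qquad\mathcal H=\mathcal H_1+\mathcal H_2,\qquad\mathcal H_j=-\partial_j^2+k_j^2-2k_j^2\,\mathrm{sech}^2k_jx_j,$$

where $\mathbf x=(x_1,x_2)=(x,y)$. The step becomes

$$J=\alpha\,\mathrm{sech}^2(\boldsymbol\mu\cdot\mathbf x+\sigma t),\qquad\sigma=\boldsymbol\mu\cdot\mathbf v. \tag{3.1}$$

We use two standard facts about $\mathcal H_j$ [12].

- Its spectrum is $\{0\}\cup[k_j^2,\infty)$, and its kernel is spanned by $\varphi_j=\sqrt{k_j/2}\,\mathrm{sech}\,k_jx_j$.
- It is asymptotically complete. That is, there are unitary maps $f\mapsto f^\pm$ from $\varphi_j^\perp$ onto $L^2(\mathbb R)$ such that $\|e^{-it\mathcal H_j}f-e^{it(\partial^2-k_j^2)}f^\pm\|\to0$ as $t\to\pm\infty$.

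Put $E=\varphi_1(x)\varphi_2(y)$ and $\Theta_j=\int_{-\infty}^{x_j}\varphi_j^2$. The dromions are

$$q_c=\mathcal F(cE)=\frac{cE}{1+|c|^2\Theta_1\Theta_2}=\frac{2c\sqrt{k_1k_2e_1e_2}}{1+e_1+e_2+\gamma e_1e_2},$$

where $c\in\mathbb C$, $e_j=e^{2k_jx_j}$, and $\gamma=1+|c|^2$ is the parameter of [3]. Lemma 1(b) and the inequality of arithmetic and geometric means give

$$\|q_c\|^2=\ln\gamma,\qquad\|q_c\|_\infty^2=k_1k_2\tanh\big(\tfrac14\ln\gamma\big). \tag{3.2}$$

Let $\Pi_1$ be the orthogonal projection onto those $f\perp\varphi_1$ for which $f^+$ has only negative frequencies. Let $\Pi_2$ project onto those $f\perp\varphi_2$ for which $f^-$ has only positive frequencies.

**Theorem 2.** *Let $q(0)\in L^2$ and $\int_0^\infty\|J\|_\infty dt<\infty$. Then $S_+=\lim_{t\to\infty}e^{it\mathcal H}S(t)$ exists. Define*

$$\begin{aligned}b&=\langle\varphi_1,(1+S_+\Pi_2S_+^*\Pi_1)^{-1}S_+\varphi_2\rangle,\\ p_1&=\langle\varphi_1,S_+\Pi_2(1+S_+^*\Pi_1S_+\Pi_2)^{-1}S_+^*\varphi_1\rangle\ge0,\\ p_2&=\langle\varphi_2,S_+^*\Pi_1(1+S_+\Pi_2S_+^*\Pi_1)^{-1}S_+\varphi_2\rangle\ge0.\end{aligned}$$

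*As $t\to\infty$,*

$$q(x,y,t)\to q_{c_\infty}(x+a_1,y+a_2),\qquad c_\infty=\frac b{\sqrt{(1+p_1)(1+p_2)}},\quad a_j=\frac{\ln(1+p_j)}{2k_j},$$

*in $L^2$ of unit squares, uniformly in the position of the square. If $q(0)\in H^2$ and $\int_0^\infty\|J\|_{C^2}dt<\infty$, the convergence is uniform on $\mathbb R^2$.*

*Proof.* The limit $S_+$ exists because $\|N_J(S)\|$ is integrable in time. Since $\mathcal F$ is Lipschitz on bounded sets, we may replace $S(t)$ by $e^{-it\mathcal H}S_+$. As an operator this is $W_1S_+W_2$, where $W_j=e^{-it\mathcal H_j}$.

Asymptotic completeness and the explicit free evolution give, for every $f\in L^2(\mathbb R)$,

$$\sup_{|I|=1}\|1_I(W_j-\varphi_j\varphi_j^*)f\|\to0\qquad(t\to\pm\infty), \tag{3.3}$$

where $I$ ranges over intervals. They also give the weak operator limits, as $t\to\infty$,

$$L_1(t):=W_1^*P_xW_1\rightharpoonup L_1,\qquad L_2(t):=W_2P_yW_2^*\rightharpoonup L_2,\qquad L_j=\Pi_j+\Theta_j\varphi_j\varphi_j^*.$$

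By finite-rank approximation, (3.3) remains true when $f$ is a Hilbert–Schmidt operator.

*Local limit.* The last term of (2.2) equals

$$(W_1S_+)(x,\cdot)\;K\big(L_1(t)S_+L_2(t)\big)\;(S_+W_2)(\cdot,y).$$

By (3.3), we may replace the outer factors $W_j$ by $\varphi_j\varphi_j^*$, here and in $S(t)(x,y)$, with an error $o(1)$ in $L^2_{\rm loc}$. This gives

$$q=E\,\langle\varphi_1,(1+X_tL_1(t))^{-1}S_+\varphi_2\rangle+o(1),\qquad X_t=S_+L_2(t)S_+^*.$$

Since $S_+$ is compact, $X_t$ and $X_t^{1/2}$ converge in norm to compact operators. The identity

$$(1+XL)^{-1}=1-X^{1/2}(1+X^{1/2}LX^{1/2})^{-1}X^{1/2}L$$

shows that the inverse above is bounded and converges strongly. By dominated convergence, $q$ tends in $L^2_{\rm loc}$ to $E\,\langle\varphi_1,(1+S_+L_2S_+^*L_1)^{-1}S_+\varphi_2\rangle$.

*Identification of the limit.* Put

$$\Sigma=\begin{pmatrix}0&S_+\\-S_+^*&0\end{pmatrix},\qquad\Xi=\big(1+\Sigma\,\mathrm{diag}(L_1,L_2)\big)^{-1}\Sigma.$$

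The inverse exists because $\Sigma$ is skew-adjoint and $L_j\ge0$. Let $\Gamma_{ij}=\langle\varphi_i,\Xi_{ij}\varphi_j\rangle$, so that the limit is $E\,\Gamma_{12}$. For $\Theta_1=\Theta_2=0$ this matrix is

$$\Gamma^0=\begin{pmatrix}p_1&b\\-\bar b&p_2\end{pmatrix}.$$

The resolvent identity gives $\Gamma=\Gamma^0-\Gamma^0\,\mathrm{diag}(\Theta_1,\Theta_2)\,\Gamma$. Hence

$$E\,\Gamma_{12}=\frac{b\,\varphi_1\varphi_2}{(1+p_1\Theta_1)(1+p_2\Theta_2)+|b|^2\Theta_1\Theta_2}.$$

This is the stated dromion, because

$$\frac{\varphi_j}{1+p_j\Theta_j}=\frac{\varphi_j(\cdot+a_j)}{\sqrt{1+p_j}},\qquad\frac{\Theta_j}{1+p_j\Theta_j}=\frac{\Theta_j(\cdot+a_j)}{1+p_j}.$$

*Uniformity.* By (2.3) and (3.3), $\|q\|_{L^2(I\times\mathbb R)}\le C\|1_I\varphi_1\|+o(1)$ uniformly over unit intervals, and likewise in $y$. This controls distant squares. Under the additional hypotheses, Lemma 1(d) and Gronwall's inequality bound $q(t)$ in $H^2$, since $e^{-it\mathcal H}$ is uniformly bounded there. Interpolation on unit squares then gives uniform convergence. ∎

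Since $\Pi_j\varphi_j=0$, the formulas show that for small $R\perp E$,

$$S_+=cE+R\quad\Longrightarrow\quad|c_\infty-c|+a_1+a_2\le C\|R\|^2. \tag{3.4}$$

### 3.2 The case of motion along the step

For weak, slowly varying $J$, the adiabatic law is

$$\frac d{dt}\ln(1+|c|^2)=-2\int J|q_c|^2,\qquad\arg c=\text{const}. \tag{3.5}$$

For constant $J$ this is Kiselev's law. He credits Pelinovsky with the remark that it follows from the mass balance [9].

Let $Q$ be the orthogonal projection onto $E^\perp$. By the spectral gap, $\mathcal H^{-1}Q$ is bounded from $L^2$ to $H^2$.

**Lemma 2.** *Suppose that $\|J\|_{C^2}\le\beta\le1$ and $\|J_t\|_{C^2}\le\beta^2$. Let $c(t)$ be a bounded solution of (3.5), and put $S^a=cE+i\mathcal H^{-1}QN_J(cE)$. Then*

$$\|S^a-cE\|_{H^2}\le C\beta|c|,\qquad\|S^a_t+i\mathcal HS^a+N_J(S^a)\|_{H^2}\le C\beta^2|c|.$$

*Proof.* By the phase and conjugation symmetries, $\bar c\langle E,N_J(cE)\rangle$ is real. Differentiating Lemma 1(b) at $cE$ in the direction $N_J(cE)$ gives

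$$\bar c\,\langle E,N_J(cE)\rangle=(1+|c|^2)\int J|q_c|^2. \tag{3.6}$$

Thus (3.5) is the equation $\dot c=-\langle E,N_J(cE)\rangle$, and the residual equals

$$N_J(S^a)-N_J(cE)+i\mathcal H^{-1}Q\big(N_{J_t}(cE)+N_J'(cE)[\dot cE]\big).$$

Both bounds now follow from the $H^2$ form of (2.7) and from $|\dot c|\le C\beta|c|$. ∎

**Theorem 3.** *Let $J$ be the step (3.1) with $\sigma=0$ and $\alpha>0$. Let $c(t)$ solve (3.5) with $c(0)=c_0$, and put $\varepsilon=\alpha+\|q(0)-q_{c_0}\|$. There are $C,\varepsilon_0>0$, depending only on $c_0,k_j,\boldsymbol\mu$, such that $\varepsilon\le\varepsilon_0$ implies*

$$\sup_{t\ge0}\|q(t)-q_{c(t)}\|\le C\varepsilon.$$

*Proof.* Equation (3.5) reads $\dot c=-\alpha\nu(c)c$, where

$$\nu(c)=(1+|c|^2)\int\frac{\mathrm{sech}^2(\boldsymbol\mu\cdot\mathbf x)\,E^2}{(1+|c|^2\Theta_1\Theta_2)^2}\ \ge\ \frac{\nu(0)}{1+|c_0|^2}=:\kappa>0.$$

Hence $|c(t)|\le|c_0|e^{-\kappa\alpha t}$.

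Put $T=(\kappa\alpha)^{-1}\ln(1/\varepsilon)$ and $e=S-S^a$, with $\beta=C\alpha$ in Lemma 2. We write Duhamel's formula for $e$ using the contraction semigroup $e^{-t(i\mathcal H+J)}$. The second bound in (2.7) and Lemma 2 give

$$\|e(t)\|\le C\varepsilon+C\alpha^2\int_0^t|c|\,ds+C\alpha\int_0^t\big(|c|^2+\|e\|^2\big)\|e\|\,ds.$$

The second term is at most $C\alpha$. As long as $t\le T$ and $\|e\|\le\varepsilon^{1/2}$, we have

$$\alpha\int_0^t(|c|^2+\|e\|^2)\,ds\le C+\kappa^{-1}\varepsilon\ln(1/\varepsilon)\le C.$$

Gronwall's inequality then gives $\|e\|\le C\varepsilon$. For small $\varepsilon$, continuity extends this bound to all of $[0,T]$. Applying $\mathcal F$ proves the claim there.

At $t=T$, both $\|q_c\|$ and $\|q\|$ are at most $C\varepsilon$. Both are nonincreasing afterwards, by (3.5) and (2.8). ∎

The decay rate $\alpha\nu(c)$ therefore depends on the amplitude. It tends to $\alpha\int\mathrm{sech}^2(\boldsymbol\mu\cdot\mathbf x)E^2$, which for $\boldsymbol\mu\ne0$ is smaller than the plane-wave rate $\alpha$ on the centre line of the step.

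### 3.3 The case of motion across the step

Now let $\sigma\ne0$, and put $\Lambda=\int_{\mathbb R}J\,dt=2\alpha/|\sigma|$. In this notation the prediction of [3] is $\ln D=-\Lambda$.

**Theorem 4.** *Fix $\mathbf v$ and $c_0\neq0$, and put $\gamma=1+|c_0|^2$. Let $q(-T)=q_{c_0}$ and $D=\|q(T)\|_\infty/\|q(-T)\|_\infty$. The following hold for either sign of $\alpha$.*

(a) *(Weak step.) Fix $\boldsymbol\mu$. If $\alpha\to0$ and $T\to\infty$ with $\alpha T\to0$, then*

$$\ln D=-\Lambda\Big(\frac{\sqrt\gamma\,\ln\gamma}{\gamma-1}+o(1)\Big).$$

(b) *(Wide step.) Fix $\Lambda$, $L>0$ and the direction of $\boldsymbol\mu$, and take $T=L/|\sigma|$. As $|\boldsymbol\mu|\to0$, $q(T)$ is within $O(|\boldsymbol\mu|)$ in $H^2$ of a dromion, and*

$$D^2=\frac{\tanh\big(\frac14e^{-2\Lambda\tanh L}\ln\gamma\big)}{\tanh\big(\frac14\ln\gamma\big)}+O(|\boldsymbol\mu|).$$

*Proof.* (a) Since the dromion is exponentially localized, there is $\kappa>0$ with

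$$\|N_{J(t)}(c_0E)\|_{H^2}\le C\|J(t)q_{c_0}\|_{H^2}\le C|\alpha|e^{-\kappa|t|}.$$

Gronwall's inequality gives $\|S-c_0E\|_{H^2}\le C|\alpha|$ on $[-T,T]$. Inserting this in Duhamel's formula, we find in $H^2$

$$S(T)=c_0E-\alpha e^{-iT\mathcal H}Y+O\big(\alpha^2T+|\alpha|e^{-\kappa T}\big),\qquad\alpha Y=\int_{\mathbb R}e^{is\mathcal H}N_{J(s)}(c_0E)\,ds.$$

Here $Y\in H^2$ does not depend on $\alpha$. Put $c_1=c_0-\alpha\langle E,Y\rangle$ and $z(t)=\mathcal F'(c_0E)[e^{-it\mathcal H}QY]$. By Lemma 1(d),

$$q(T)=q_{c_1}-\alpha z(T)+o(\alpha)\quad\text{in }H^2\subset L^\infty.$$

We claim that $\|z(t)\|_\infty\to0$. For small $\lambda>0$, the function $\mathcal F(c_0E+\lambda e^{-it\mathcal H}QY)$ solves the unperturbed equation. It equals $q_{c_0}+\lambda z(t)+O(\lambda^2)$ in $H^2$, uniformly in $t$. By Theorem 2 and (3.4), it converges in $L^\infty$ to $q_{c_0}+O(\lambda^2)$. Hence $\limsup\|z(t)\|_\infty\le C\lambda$, and letting $\lambda\to0$ proves the claim.

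Thus $\|q(T)\|_\infty=\|q_{c_1}\|_\infty+o(\alpha)$. Put $m=\ln\gamma$. By (3.6),

$$\ln(1+|c_1|^2)-m=-2\int_{\mathbb R}\!\int J|q_{c_0}|^2\,d\mathbf x\,dt+O(\alpha^2)=-2\Lambda m+O(\alpha^2).$$

By (3.2), $d\ln\|q_c\|_\infty/dm=1/(4\sinh\frac m2)$. The result follows because $m/(2\sinh\frac m2)=\sqrt\gamma\ln\gamma/(\gamma-1)$.

(b) Let $c(t)$ solve (3.5) with $c(-T)=c_0$, and put $m(t)=\ln(1+|c|^2)$. Since $|\dot m|\le2|\alpha|m$ and $|\alpha|T$ is fixed, $c$ is bounded. Lemma 2 applies with $\beta=C|\boldsymbol\mu|$, and $\beta T$ is bounded. Gronwall's inequality in $H^2$ gives

$$\|q(T)-q_{c(T)}\|_{H^2}\le C(\beta+\beta^2T)e^{C\beta T}\le C|\boldsymbol\mu|.$$

Because $|J-\alpha\,\mathrm{sech}^2\sigma t|\le|\alpha||\boldsymbol\mu||\mathbf x|$, we have $\dot m/m=-2\alpha\,\mathrm{sech}^2\sigma t+O(|\alpha||\boldsymbol\mu|)$. Hence $m(T)=e^{-2\Lambda\tanh L}\ln\gamma+O(|\boldsymbol\mu|)$, and (3.2) completes the proof. ∎

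Part (a) confirms, for weak steps, the proportionality of $\ln D$ to $1/v$ observed in [3]. The slope is always smaller in magnitude than the plane-wave value. For their choice $\gamma=3$ the factor is $\frac{\sqrt3}2\ln3\approx0.951$. Part (b) shows that the proportionality fails when $\Lambda$ is not small.

We finally consider much later times. The radiation keeps interacting with the step, so $\|J\|_\infty$ is not integrable, and Gronwall's inequality alone reaches only $t\sim1/\alpha$.

**Theorem 5.** *Let $J$ be the step (3.1) with $\alpha>0$, $\mu_1,\mu_2\ge0$ and $\sigma\ne0$. Put $\varepsilon=\alpha+\|q(t_0)-q_{c_0}\|$, and let $\vartheta(t)$ be the length of $\{s\in[t_0,t]:\sigma s>0\}$. There are $C,\varepsilon_0>0$, depending only on $c_0,k_j,\boldsymbol\mu,\sigma$, such that for $\varepsilon\le\varepsilon_0$ and $t\ge t_0$,*

$$\|q(t)-q_{c_0}\|\le C\varepsilon\qquad\text{whenever }\ \alpha\varepsilon^2\vartheta(t)\le\varepsilon_0.$$

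For $\sigma<0$ this covers all $t\ge t_0$, provided $\alpha\varepsilon^2|t_0|\le\varepsilon_0$. For $\sigma>0$ and $\varepsilon=O(\alpha)$, it covers every starting time and all $t$ up to order $\alpha^{-3}$.

*Proof.* By (2.8), $\|q\|$ and $\|S\|$ stay bounded. Write $S=cE+R$ with $R\perp E$, and put $r=q-q_c$, so that $\|r\|\le C\|R\|$. Then

$$\dot c=-\langle E,N_J(S)\rangle,\qquad\frac d{dt}\|R\|^2=-2\,\mathrm{Re}\langle R,N_J(S)\rangle.$$

Let $\eta=e^{-\kappa|t|}$ with $\kappa>0$ sufficiently small. Then $\|Jq_c\|\le C\alpha\eta$.

The time interval splits at $t=0$ into at most two pieces. It suffices to show on each piece that $|c-c_0|+\|R\|$ remains $O(\varepsilon)$ if it is so initially.

*The piece $\sigma t\le0$.* On the lower set $\Omega=\{\boldsymbol\mu\cdot\mathbf x<|\sigma t|/2\}$ we have $J\le C\alpha\eta$, while $\|1_{\Omega^c}E\|\le C\eta$. Lemma 1(c) therefore gives

$$|\langle E,\mathcal G'(q)[Jf]\rangle|\le C\alpha\eta\|f\|\qquad(f\in L^2). \tag{3.7}$$

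In particular $|\dot c|\le C\alpha\eta$.

Consider the regular functional $\mathcal E(S)=\|\mathcal F(S)\|^2-\ln(1+|\langle E,S\rangle|^2)$. Lemma 1(b) gives $\mathcal E\ge\|R\|^2/C$. Since $\mathcal E$ attains its minimum $0$ on $\mathbb CE$, we also have $\mathcal E\le C\|R\|^2$ and $\|\mathcal E'(S)\|\le C\|R\|$.

By (2.8) and the equation for $c$,

$$\dot{\mathcal E}=-\mathcal E'(S)\,\mathcal G'(q)[Jq_c+Jr].$$

The term $Jq_c$ contributes $O(\alpha\eta\|R\|)$. By (3.7), the term $Jr$ contributes

$$-2\,\mathrm{Re}\langle q,Jr\rangle+O(\alpha\eta\|r\|)=-2\int J|r|^2+O(\alpha\eta\|R\|).$$

Hence $\dot{\mathcal E}\le C\alpha\eta\,\mathcal E^{1/2}$. As $\eta$ is integrable, $\mathcal E^{1/2}$ and $|c-c_0|$ increase by at most $C\alpha$.

*The piece $\sigma t\ge0$.* Now take the lower set $\Omega=\{\boldsymbol\mu\cdot\mathbf x<-|\sigma t|/2\}$. Then $J\le C\alpha\eta$ outside $\Omega$, and $\|1_\Omega E\|\le C\eta$. Put

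$$h=1_\Omega Jr,\qquad d^2=\int_\Omega J|r|^2.$$

We have $\|Jq-h\|\le C\alpha\eta$ and $\|h\|\le\min(\alpha^{1/2}d,\,C\alpha)$.

At $S=cE$, the operator $K(P_xSP_y)$ equals $\bar c\,(P_y\varphi_2)(P_x\varphi_1)^*/(1+|c|^2\Theta_1\Theta_2)$. By (2.2) and (2.4), $|\mathcal F'(cE)h-h|(x,y)$ is at most a constant times

$$\varphi_2(y)\,\Theta_1(x)\!\int|h(x,y')|\varphi_2(y')\,dy'+\varphi_1(x)\,\Theta_2(y)\!\int|h(x',y)|\varphi_1(x')\,dx'+E(x,y)\!\int|h|E.$$

On $\Omega$, one coordinate is less than $-|\sigma t|/(2\mu_1+2\mu_2)$. Thus $\Theta_1\varphi_2^{1/2}+\Theta_2\varphi_1^{1/2}\le C\eta$ there, and so $\|\mathcal F'(cE)h-h\|\le C\eta\|h\|$.

Applying $\mathcal G'(q_c)$ gives the same bound for $\mathcal G'(q_c)h-h$. Since $\|\mathcal G'(q)-\mathcal G'(q_c)\|_{\rm op}\le C\|R\|$, we conclude that

$$\|N_J(S)-h\|\le C\big(\|R\|\|h\|+\alpha\eta\big). \tag{3.8}$$

Oddness and regularity of $\mathcal F$ give $\|\mathcal F'(X)-1\|_{\rm op}\le C\|X\|^2$ on bounded sets. The lower-set property in Lemma 1(a) then yields

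$$\|1_\Omega(r-R)\|\le C(\eta+\|R\|)^2\|R\|. \tag{3.9}$$

Using $\langle r,h\rangle=d^2$ together with (3.8) and (3.9), we obtain

$$\frac d{dt}\|R\|^2\le-2d^2+C\alpha^{1/2}\|R\|^2d+C\alpha\eta\|R\|\le-d^2+C\alpha\|R\|^4+C\alpha\eta\|R\|.$$

Let $\varrho(t)$ be the supremum of $\|R\|$ on this piece up to time $t$. Integrating, and absorbing the term $C\alpha\varrho$, gives

$$\varrho^2+\int d^2\,ds\le C\big(\varepsilon^2+\alpha\vartheta\varrho^4\big).$$

If $\alpha\varepsilon^2\vartheta\le\varepsilon_0$ with $\varepsilon_0$ small, a continuity argument yields $\varrho^2+\int d^2ds\le C\varepsilon^2$.

Finally, (3.8) and $|\langle E,h\rangle|\le C\alpha\eta$ give $|\dot c|\le C\alpha\eta+C\alpha^{1/2}\varrho\,d$. By the Cauchy–Schwarz inequality, $c$ changes by at most $C\alpha+C(\alpha\vartheta)^{1/2}\varepsilon^2\le C\varepsilon$. ∎

## 4. Concluding Remarks

We have proved the decay and persistence of dromions observed in [3], with error bounds, and have corrected the law for the decay ratio.

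Yajima and Nishinari attributed the stability to the attraction exerted by the mean flow. Equation (2.6) makes this exact. In the variable $S$, the dromion is the isolated ground state of a linear Schrödinger operator determined by the boundary data, and the bottom acts as a Lipschitz perturbation. The argument relies on prescribing the mean flows at $-\infty$. It does not apply to the symmetric boundary conditions of [13], for which instability and blow-up were found numerically.

Some cases of a permanent step remain open. For $\sigma>0$, the direction simulated in [3], Theorem 5 reaches times of order $\alpha^{-3}$ but not infinite time. For an amplifying step, or for $\mu_1\mu_2<0$, we have global existence and the decay ratio, but no analogue of Theorem 5.
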